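\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
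\newcommand{\vN}{\boldsymbol{N}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}

\begin{document}

\title[The mixed problem via the boundary flux]{The Dirichlet-conormal problem for the heat equation via the boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dong and Li on the mixed problem for the heat equation in a Lipschitz cylinder with a time-dependent separation $\Lambda$. We estimate the heat flux through the Dirichlet part of the boundary, which is a positive operator of the Neumann data, and then apply Brown's theorem for the pure Neumann problem. Uniqueness follows from a convexity inequality. When the boundary is flat near $\Lambda$ and $\Lambda$ is close to Lipschitz graphs in $m$ variables, we obtain $L_q$ solvability for all $q\in(1,2)$, in place of $q\in(1,(m+2)/(m+1))$. For Hardy space data we require the corkscrew condition to hold forward in time. We show that this is necessary, so the endpoint statement of Dong and Li needs this correction.
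\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain and let $\cQ=\bR\times\Omega$. Suppose that the lateral boundary $S=\bR\times\p\Omega$ is the disjoint union of two relatively open sets $\cD$, $\cN$ and their common boundary $\Lambda$. A superscript $T$ denotes the part of a set where $0<t<T$. We study the problem
\begin{equation}\label{eq-main}
\begin{cases}
u_t-\Delta u=0&\text{in }\cQ^T,\\
\p_nu=g_\cN&\text{on }\cN^T,\\
u=g_\cD&\text{on }\cD^T,\\
u=0&\text{on }\{t=0\},\\
\vN(Du)\in L_q(S^T),
\end{cases}
\end{equation}
where $\vN$ is the non-tangential maximal function and the lateral data are attained as non-tangential limits almost everywhere.

For the Laplace equation, the function $\operatorname{Im}(x+iy)^{1/2}$ shows that $q=2$ is out of reach even in a half plane. Ott and Brown \cite{OB} and Taylor, Ott, and Brown \cite{TOB} solved the mixed problem in Lipschitz domains for $q$ near $1$. Brown and Croyle \cite{BC} reached $q<d/(d-1)$ in $C^{1,1}$ domains with a Lipschitz separation. Dong and Li \cite{DL20} reached $q<(m+2)/(m+1)$ when the domain is also Reifenberg flat and the separation is close to Lipschitz graphs in $m$ variables. Variable coefficients were recently treated by Dong and Ulmer \cite{DU}.

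For the heat equation, the pure problems were solved by Brown \cite{B89,B90}, and \eqref{eq-main} by Dong and Li \cite{DL}. The proof in \cite{DL} follows the scheme of \cite{OB,TOB}, as does \cite{DU}. It localizes the estimates for $\vN(Du)$ in both pure problems and combines them with the higher integrability of $Du$, which in the flat case is supplied by the $L_p$ theory of \cite{CDL}. It then treats atoms, and passes to $q>1$ by Shen's real-variable theorem \cite{Sh}. Uniqueness needs a separate duality argument with cut-offs adapted to $\Lambda$.

Our proof rests on the maximum principle. If $g_\cD=0$ and $g_\cN=g\ge0$, then the flux $\cF g=-\p_nu$ through $\cD$ is nonnegative, and $u$ solves the pure Neumann problem with data $g-\cF g$. Brown's theorem therefore controls $\vN(Du)$ once the positive operator $\cF$ is bounded on $L_q$. That bound follows from the decay of $\int u^2$ near $\Lambda$ and the Hardy--Littlewood theorem. Uniqueness is obtained by integrating a convex function of $u$.

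We never localize $\vN$, and we use neither Gehring's lemma, nor \cite{Sh}, nor any earlier result on mixed problems. Besides Brown's theorem, we need only textbook parabolic theory and real analysis. The argument also gives the optimal range $q<2$ for every $m$, which we have not seen in the literature for $m\ge1$. It does not apply to systems.

One statement in \cite{DL} has to be corrected. The corkscrew condition there allows the corkscrew to lie in the past. We prove the results for $q>1$ and the uniqueness in that generality. The estimate for Hardy space data, however, is then false (Example \ref{ex}). We prove it when the corkscrews can be taken in the future, and we show that the estimate itself forces this condition (Proposition \ref{prop-nec}). The condition is automatic when $\Lambda$ is flat or independent of time.

Several devices are borrowed. Deducing solvability from a reverse H\"older inequality for a positive boundary kernel goes back to Dahlberg \cite{Da}, and to Fabes and Salsa \cite{FS} for the heat equation. The translation argument in Lemma \ref{lem-model} is Savar\'e's \cite{Sa}; his regularity theorem is also behind \cite{BC}. Lemma \ref{lem-decay} uses Widman's hole filling \cite{Wi} and a compactness argument of the kind in \cite{BW}. Summing over Whitney cubes relative to $\Lambda$ comes from \cite{OB}, and the duality in Lemma \ref{lem-tail} from \cite[Lemma 4.2]{DL}. The summation in Proposition \ref{prop-Lq} is the usual one for sparse families \cite{Le}. The uniqueness proof is a form of Kato's inequality \cite{Ka}.

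\section{Notations and main results}

\subsection{Notations and function spaces}
For $X=(t,x)$ and $Y=(s,y)$ put $|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$. Let $Q_r(X)$ be the open ball of this metric, and
\[
\cQ_r(X)=Q_r(X)\cap\cQ,\quad \Delta_r(X)=Q_r(X)\cap S,\quad d_S=\dist(\cdot,S),\quad \delta=\dist(\cdot,\Lambda).
\]
Using these balls instead of the cubes of \cite{DL} only changes constants. We write $x=(x_1,x')=(x_1,x_2,x'')$, and $\sigma$ for the surface measure on $S$. With a fixed large aperture $\alpha$,
\[
\vN(f)(X)=\sup\{|f(Y)|:Y\in\cQ^T,\ |Y-X|\le(1+\alpha)d_S(Y)\}.
\]
Different apertures give comparable norms.

Let $\cX_q$ consist of the caloric functions in $\cQ^T$ with zero initial values such that $\|u\|_{\cX_q}:=\|\vN(Du)\|_{L_q(S^T)}<\infty$ and $u$, $Du$ have non-tangential limits a.e. Solutions of \eqref{eq-main} are taken in $\cX_q$. Since $u_t=\dv Du$, interior estimates bound $u$ away from $S$ by $C\|u\|_{\cX_1}$. Integrating $Du$ toward the boundary then gives $\|\vN(u)\|_{L_q}\le C\|u\|_{\cX_q}$. Hence $\cX_q$ is a Banach space, and $u|_S$ and $\p_nu$ depend continuously in $L_q(S^T)$ on $u\in\cX_q$.

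Let $S_+=S\cap\{t\ge0\}$. An \emph{atom} is a function $a$ which vanishes outside some $\Delta_r(Y)\cap S_+$, $Y\in S$, and satisfies
\[
|a|\le1/\sigma(\Delta_r(Y)),\qquad \int_Sa\,d\sigma=0\quad\text{if }\Delta_r(Y)\subset\cN.
\]
The space $H^1(\cN^T)$ consists of the restrictions to $\cN^T$ of sums $\sum\lambda_ja_j$ of atoms, with the norm $\inf\sum|\lambda_j|$. The space $H^1(S^T)$ is defined in the same way, with all atoms of mean zero.

As in \cite{B90,DL}, $\cL^1_q(S^T)$ is the space of first order parabolic Riesz potentials of $L_q$ functions (of $H^1$ functions if $q=1$), defined in local coordinates and vanishing initially. The space $\cL^1_q(\cD^T)$ is its restriction, with the quotient norm. These two spaces enter only through Theorem \ref{thm-Brown} (b).

\subsection{Assumptions and main results}
Fix $M\ge1$ and $R_0\in(0,1]$. The first assumption is in force throughout.

\begin{assumption}[Lipschitz]\label{ass-Lip}
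For each $x_0\in\p\Omega$, after a rotation, $\Omega$ coincides in $B_{R_0}(x_0)$ with $\{x_1>\psi(x')\}$, where $\psi:\bR^{d-1}\to\bR$ is $M$-Lipschitz.
\end{assumption}

\begin{assumption}[Corkscrew]\label{ass-cork}
For each $Z=(t_0,z)\in\Lambda$ and $R\le R_0$ there is $X\in S$ with $\Delta_{R/M}(X)\subset\cD\cap\Delta_R(Z)$. We speak of the \emph{forward} corkscrew condition if $\Delta_{R/M}(X)$ can be taken inside $\{t>t_0\}$.
\end{assumption}

\begin{assumption}[$\epsi$]\label{ass-dim}
There is $A$ such that, for $Z\in\Lambda$ and $0<\rho\le r\le R_0$, any $\rho$-separated subset of $\Lambda\cap Q_r(Z)$ has at most $A(r/\rho)^{d+\epsi}$ points.
\end{assumption}

\begin{assumption}[$\theta$]\label{ass-flat}
For each $Z\in\Lambda$ and $R\le R_0$ there are coordinates centered at $Z$, obtained by a spatial rotation, and an $M$-Lipschitz function $\phi(y'')$ with $\phi(0)=0$, such that
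\[
B_R\cap\{y_1>\theta R\}\subset B_R\cap\Omega\subset\{y_1>-\theta R\},
\]
\[
\Delta_R\cap\{y_2>\phi(y'')+\theta R\}\subset\cD,\qquad \Delta_R\cap\{y_2<\phi(y'')-\theta R\}\subset\cN.
\]
\end{assumption}

\begin{theorem}\label{thm-1}
There is $\epsi_0=\epsi_0(d,M)\in(0,1)$ such that the following hold under Assumptions \ref{ass-cork} and \ref{ass-dim} $(\epsi_0)$.
\begin{enumerate}
\item Suppose that the forward corkscrew condition holds. For $g_\cN\in H^1(\cN^T)$ and $g_\cD\in\cL^1_1(\cD^T)$, problem \eqref{eq-main} with $q=1$ has a solution, and
\begin{equation}\label{eq-L1}
\|\vN(Du)\|_{L_1(S^T)}\le C\big(\|g_\cN\|_{H^1(\cN^T)}+\|g_\cD\|_{\cL^1_1(\cD^T)}\big).
\end{equation}
\item For any $q\ge1$, the only solution of \eqref{eq-main} with zero data is $u=0$.
\item Let $1<q<1+\epsi_0$. For $g_\cN\in L_q(\cN^T)$ and $g_\cD\in\cL^1_q(\cD^T)$, problem \eqref{eq-main} has a unique solution, and
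\begin{equation}\label{eq-Lq}
\|\vN(Du)\|_{L_q(S^T)}\le C\big(\|g_\cN\|_{L_q(\cN^T)}+\|g_\cD\|_{\cL^1_q(\cD^T)}\big).
\end{equation}
\end{enumerate}
Here $C=C(d,M,R_0,A,\diam\Omega,T,q)$.
\end{theorem}

\begin{theorem}\label{thm-2}
For each $q\in(1,2)$ there is $\theta=\theta(d,M,q)>0$ with the following property. Under Assumption \ref{ass-flat} $(\theta)$, problem \eqref{eq-main} has a unique solution for all $g_\cN\in L_q(\cN^T)$ and $g_\cD\in\cL^1_q(\cD^T)$, and \eqref{eq-Lq} holds with $C=C(d,M,R_0,\diam\Omega,T,q)$.
\end{theorem}

\begin{remark}
These correspond to Theorems 2.7 and 2.8 of \cite{DL}. Apart from the word ``forward'' in (a), our hypotheses follow from the ones there. Indeed, \cite{DL} assumes $\int_{\Delta_r(Z)}\delta^s\,d\sigma\approx r^{d+1+s}$ for $s>-1+\epsi_0$. Taking $s=-1+2\epsi_0<0$ and integrating over disjoint balls of radius $\rho/2$ centered on $\Lambda$ gives Assumption \ref{ass-dim} $(2\epsi_0)$. Assumption \ref{ass-flat} covers functions $\phi$ of any number $m\le d-2$ of variables. We do not need the continuity of $\cD$ in time assumed in \cite{DL}.
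\end{remark}

Section \ref{sec-pre} proves a local reverse H\"older inequality for the flux. Theorem \ref{thm-1} (c) and Theorem \ref{thm-2} are proved in Section \ref{sec-Lq}, and Theorem \ref{thm-1} (a) in Section \ref{sec-L1}. Section \ref{sec-uniq}, which uses none of these results, contains the uniqueness proof. The appendix concerns the necessity of the forward condition.

\section{Preliminary}\label{sec-pre}

Below, $c$ and $L$ denote small and large positive constants depending only on $d$ and $M$. We fix $r_0=cR_0\le1/4$, and radii in local statements are at most $r_0$. Two nearby points of $S$ can be joined within a Lipschitz graph, so
\begin{equation}\label{eq-conn}
\delta(X)\le L|X-Y|\quad\text{if }X\in\overline\cD,\ Y\in S\setminus\cD,\ |X-Y|\le r_0.
\end{equation}

\subsection{The pure Dirichlet and Neumann problems}
\begin{theorem}[Brown {\cite[Section 5]{B90}}]\label{thm-Brown}
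Let $1\le q\le2$. Put $Y_q=L_q(S^T)$ if $q>1$, and $Y_1=H^1(S^T)$.
\begin{enumerate}
\item There is a bounded linear operator $\cK:Y_q\to\cX_q$ with $\p_n\cK f=f$.
\item For $f\in\cL^1_q(S^T)$ there is $u\in\cX_q$ with $u=f$ on $S^T$ and
$\|u\|_{\cX_q}+\|\p_nu\|_{Y_q}\le C\|f\|_{\cL^1_q}$.
\end{enumerate}
\end{theorem}

For $q=1$, the bound on $\p_nu$ comes from the representation in \cite{B90} of $u$ as a single layer potential with density in $H^1$. By uniqueness (Section \ref{sec-uniq} with $\cD=\emptyset$), $\cK$ does not depend on $q$. As in \cite{DL}, we extend $g_\cD$ to $S^T$ and subtract the solution in (b). \emph{From now on $g_\cD=0$.}

Every $u\in\cX_1$ satisfies Green's formula
\begin{equation}\label{eq-Green}
\int_{\cQ^T}(-u\Phi_t+Du\cdot D\Phi)=\int_{S^T}\Phi\,\p_nu\,d\sigma,\qquad\Phi\in C_c^\infty(\{t<T\}).
\end{equation}
To see this, localize $\Phi$, integrate by parts over $\{x_1>\psi(x')+s\}$, and let $s\downarrow0$ by dominated convergence.

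\subsection{Local estimates}
For an open set $O\subset\bR^{1+d}$, we write $u\in\cP(O)$ if $u\ge0$, $u$ and $Du$ are in $L_2(\cQ\cap O)$, the trace of $u$ vanishes on $\cD\cap O$, and
\begin{equation}\label{eq-P}
\int_\cQ(-u\Phi_t+Du\cdot D\Phi)=-\int\Phi\,d\mu,\qquad\Phi\in C_c^\infty(O),
\end{equation}
for some measure $\mu\ge0$ on $\overline\cD\cap O$, the \emph{flux} of $u$.

Such a function is caloric in $\cQ\cap O$ and is a subsolution of the pure Neumann problem. After flattening the boundary and reflecting evenly, it becomes a subsolution of a uniformly parabolic equation in divergence form. The interior Caccioppoli and Moser inequalities \cite[Chapter VI]{Li} thus give, for $X\in S$, $a>1$, and $Q_{ar}=Q_{ar}(X)\subset O$,
\begin{equation}\label{eq-Moser}
\int_{\cQ_r}|Du|^2\le\frac{C_a}{r^2}\int_{\cQ_{ar}}u^2,\qquad\sup_{\cQ_r}u\le C_a\fint_{\cQ_{ar}}u.
\end{equation}
Inserting a cut-off function in \eqref{eq-P}, we get for $Q_{2r}\subset O$
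\begin{equation}\label{eq-mu}
\mu(Q_r)\le Cr^{d/2-1}\|u\|_{L_2(\cQ_{2r})}.
\end{equation}

One barrier handles both model situations that we need.

\begin{lemma}\label{lem-model}
Let $w$ be a weak subsolution of the heat equation in $Q_1$, with $0\le w\le1$ and $Dw\in L_2(Q_1)$. Let $\psi$ and $\phi$ be $M$-Lipschitz, and $0<s<1/2$.
\begin{enumerate}
\item If $w=0$ for $y\in F:=\{y_1\le\psi(y')\}$, then
\[
\int_{Q_{1/2}\cap\{y_1<\psi+s\}}w^2\le Cs^3.
\]
\item If the trace of $w$ vanishes for $y\in F:=\{y_1=0,\ y_2\ge\phi(y'')\}$, then
\[
\int_{Q_{1/2}\cap\{|y_1|<s,\ y_2>\phi-s\}}w^2\le Cs^3\log(1/s).
\]
\end{enumerate}
Here $C=C(d,M)$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\ge0$ equal to $0$ in $Q_{1/2}$ and to $1$ outside $Q_{3/4}$, and fix $f\in C_c^\infty(\bR^d)$ with $f\ge|\zeta_t-\Delta\zeta|$. Let $V$ be the subspace of functions in $W^1_2(\bR^d)$ vanishing on $F$. Define $U\in V$ by
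\[
\langle U,v\rangle:=\int(DU\cdot Dv+Uv)=\int fv\quad\text{for all }v\in V.
\]
Testing with $U^-$ shows that $U\ge0$. The function $e^{t+1}U+\zeta$ is a supersolution in $Q_1$ with respect to test functions with values in $V$. Moreover, $(w-e^{t+1}U-\zeta)^+$ vanishes on $F$ and outside $Q_{3/4}$. Testing with it, after Steklov averaging, gives $w\le e^2U$ in $Q_{1/2}$. So it suffices to estimate $U$.

If $F+z\subset F$, then $U_z:=U(\cdot+z)$ lies in $V$ and has the same norm as $U$. Therefore
\begin{equation}\label{eq-transl}
\|U-U_z\|_{W^1_2}^2=2\langle U,U-U_z\rangle=2\int f(U-U_z)\le C|z|.
\end{equation}

(a) Take $z=-se_1$. Since $U_z=0$ in the strip $\{\psi<y_1<\psi+s\}$, the integral of $|DU|^2$ over the strip is at most $Cs$. Poincar\'e's inequality on vertical segments gives the claim.

(b) Now \eqref{eq-transl} holds when $z_1=0$ and $z_2\ge M|z''|$. Any $z\perp e_1$ is a difference of two such vectors of length at most $C|z|$, so $\|U-U_z\|^2_{W^1_2}\le C|z|$ for all $z\perp e_1$. Subtract from $U$ the Schwartz function $(1-\Delta)^{-1}f$. The difference $W$ solves $W=\Delta W$ off $\{y_1=0\}$. Its Fourier transform in $y'$ is therefore $e^{-|y_1|\langle\xi\rangle}k(\xi)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|k\|_{L_2}\le C$. By Plancherel's theorem,
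\[
2\int\langle\xi\rangle\,|e^{iz'\cdot\xi}-1|^2|k|^2\,d\xi=\|W-W_z\|^2_{W^1_2}\le C|z|\quad\text{for }z=(0,z'),\ |z|\le1.
\]
Averaging over $|z'|\le1/R$ gives $\int_{|\xi|\ge R}|k|^2\le CR^{-2}$ for $R\ge1$. Summing over dyadic shells, we find for $|y_1|<s$
\[
\|U(y_1,\cdot)-U_{se_2}(0,\cdot)\|^2_{L_2(\bR^{d-1})}\le Cs^2+C\int\min\{1,s\langle\xi\rangle\}^2|k|^2\le Cs^2\log(1/s).
\]
As $U_{se_2}(0,\cdot)=0$ on $\{y_2>\phi-s\}$, it remains to integrate in $y_1$.
\end{proof}

\begin{lemma}\label{lem-Dir}
Let $X\in S$, $\Delta_{4r}(X)\subset\cD$, and $u\in\cP(Q_{4r}(X))$. Then
\begin{equation}\label{eq-strip}
\int_{\cQ_r\cap\{d_S<s\}}u^2\le C(s/r)^3\int_{\cQ_{4r}}u^2,\qquad0<s\le r.
\end{equation}
Moreover, $d\mu=h\,d\sigma$ on $\Delta_{r/2}$, and $\int_{\Delta_{r/2}}h^2\,d\sigma\le Cr^{-3}\int_{\cQ_{4r}}u^2$. Here $C=C(d,M)$.
\end{lemma}

\begin{proof}
By \eqref{eq-P}, the zero extension of $u$ is a subsolution in $Q_{2r}$. Thus \eqref{eq-strip} follows from \eqref{eq-Moser} and Lemma \ref{lem-model} (a). For $s<r/4$ put $h_s(Y)=s^{-d-1}\mu(Q_s(Y))$. By \eqref{eq-mu}, Fubini's theorem, and \eqref{eq-strip},
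\[
\int_{\Delta_{r/2}}h_s^2\,d\sigma\le Cs^{-3}\int_{\cQ_r\cap\{d_S<2s\}}u^2\le Cr^{-3}\int_{\cQ_{4r}}u^2.
\]
For $0\le\varphi\in C_c(\Delta_{r/2})$ we have $\int\varphi\,d\mu\le C\liminf_{s\to0}\int\varphi h_s\,d\sigma$. The second assertion follows by duality.
\end{proof}

\subsection{Decay near \texorpdfstring{$\Lambda$}{Lambda}}
\begin{lemma}\label{lem-decay}
The estimate
\begin{equation}\label{eq-decay}
\int_{\cQ_r(X)\cap\{\delta<\rho\}}u^2\le C(\rho/r)^{2+\gamma}\int_{\cQ_{3r}(X)}u^2
\end{equation}
holds for all $X\in S$, $u\in\cP(Q_{3r}(X))$, and $0<\rho\le r$, with $C=C(d,M,\gamma)$,
\begin{enumerate}
\item for some $\gamma=\gamma(d,M)\in(0,1)$, under Assumption \ref{ass-cork};
\item for any given $\gamma\in(0,1)$, under Assumption \ref{ass-flat} with $\theta=\theta(d,M,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda'=\Lambda\cap Q_{2r}(X)$, and put
\[
V_\rho=\{Y\in\cQ:\dist(Y,\Lambda')<\rho\},\qquad I(\rho)=\rho^{-2}\int_{V_\rho}u^2.
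\]
It suffices to show that $I(\rho)\le C(\rho/r)^\gamma I(r)$. If $\{Z_i\}$ is a maximal $\rho$-separated subset of $\Lambda'$, then the sets $\cQ_{2\rho}(Z_i)$ cover $V_\rho$. The sets $\cQ_{L\rho}(Z_i)$ lie in $V_{L\rho}$ and have bounded overlap. We use this covering to add up local estimates.

(a) We claim that for $Z\in\Lambda'$ and $L\rho\le r$,
\begin{equation}\label{eq-Poinc}
\int_{\cQ_{2\rho}(Z)}u^2\le C\rho^2J,\qquad J:=\int_{\cQ_{L\rho}(Z)}|Du|^2(d_S/\rho)^{1/2}.
\end{equation}
Take $\rho=1$ and $Z=0$. Write $u$ as a function of $(t,y')\in P=(-4,4)\times\{|y'|<2\}$ and of the height $\tau=y_1-\psi(y')\approx d_S$. Let $u_0(t,y')$ be its value at $\tau=2+2M$. Since $\tau^{-1/2}$ is integrable, the Cauchy--Schwarz inequality on vertical segments gives
\[
\int_P\sup_{0\le\tau\le2+2M}|u-u_0|^2\le CJ.
\]
Interior estimates for $Du$ and $u_t=\dv Du$ give $\operatorname{osc}_Pu_0\le CJ^{1/2}$. By Assumption \ref{ass-cork}, $u=0$ at $\tau=0$ on a subset of $P$ of measure at least $c$. Hence $\sup_Pu_0^2\le CJ$, and \eqref{eq-Poinc} follows.

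We may take $L$ to be a power of $2$. By \eqref{eq-Poinc}, $I(\rho)\le C\int_{V_{L\rho}}|Du|^2(d_S/\rho)^{1/2}$, and $d_S<L\rho$ in $V_{L\rho}$. We sum this over $\rho,\rho/2,\dots$ and use Caccioppoli's inequality. For $4L\rho\le r$ we get
\[
H(\rho):=\sum_{j\ge0}I(2^{-j}\rho)\le C\int_{V_{L\rho}}|Du|^2\le CI(4L\rho)\le C\big(H(4L\rho)-H(\rho)\big).
\]
Thus $H(\rho)\le\frac C{C+1}H(4L\rho)$ and $H(r/4L)\le CI(r)$. Iteration proves (a).

(b) We claim that there is $C_1=C_1(d,M)$ with the following property. Let $0<\kappa<1/(2M+4)$, and suppose that Assumption \ref{ass-flat} holds at $0\in\Lambda$ with $R=2$ and a small $\theta=\theta(d,M,\kappa)$. If $u\in\cP(Q_2)$ and $u\le1$, then
\begin{equation}\label{eq-step}
\int_{\cQ_{1/2}\cap\{\delta<\kappa\}}u^2\le C_1\kappa^3\log(1/\kappa).
\end{equation}
Given this, scaling, \eqref{eq-Moser}, and the covering yield
\[
I(\kappa\rho)\le C\kappa\log(1/\kappa)\,I(16\rho),\qquad16\rho\le r,
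\]
for small $\kappa$. We fix $\kappa$ with $C\kappa\log(1/\kappa)\le(\kappa/16)^\gamma$ and iterate.

Suppose that \eqref{eq-step} fails for a sequence $\Omega_j,\cD_j,\phi_j,u_j$ with $\theta_j\to0$. Extend $u_j$ and $Du_j$ by zero. Along a subsequence, $\phi_j\to\phi$ locally uniformly, and $u_j\to u$ locally uniformly in $Q_2\cap\{y_1>0\}$. By \eqref{eq-Moser}, also $Du_j\rightharpoonup1_{\{y_1>0\}}Du$ in $L_2(Q_1)$. Passing to the limit in \eqref{eq-P} with $\Phi\ge0$, we see that the even extension of $u$ is a subsolution in $Q_1$.

Let $Y\in Q_1$ with $y_1=0$ and $y_2>\phi(y'')$. For large $j$, the boundary in a fixed neighborhood of $Y$ lies in $\cD_j$. Then \eqref{eq-strip} for $u_j$ shows that the integral of $u^2$ over $\{0<y_1<s\}$ in a smaller neighborhood is $O(s^3)$. Hence the trace of $u$ vanishes near $Y$, and Lemma \ref{lem-model} (b) applies to $u$.

For large $j$, the domain of integration in \eqref{eq-step} lies in $\{|y_1|<s,\ y_2>\phi-s\}$ with $s=(M+2)\kappa$. By bounded convergence, the upper limit of the left-hand sides of \eqref{eq-step} is at most $C(d,M)\kappa^3\log(1/\kappa)$. This is a contradiction if $C_1>C(d,M)$.
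\end{proof}

\subsection{Reverse H\"older inequality for the flux}
\begin{proposition}\label{prop-RH}
Suppose that \eqref{eq-decay} and Assumption \ref{ass-dim} $(\epsi)$ hold with $\gamma,\epsi\in(0,1)$. Let $p\in(1,2)$ satisfy
\begin{equation}\label{eq-nu}
\nu:=(1-\epsi)\Big(\frac1p-\frac12\Big)-\frac{1-\gamma}2>0.
\end{equation}
If $X\in S$ and $u\in\cP(Q_{8r}(X))$, then $d\mu=h\,d\sigma$ on $\Delta_r$, with $h=0$ off $\cD$, and
\[
\Big(\fint_{\Delta_r}h^p\,d\sigma\Big)^{1/p}\le\frac Cr\fint_{\cQ_{8r}}u,\qquad C=C(d,M,A,\gamma,\epsi,p).
\]
\end{proposition}

\begin{proof}
Normalize so that $r=1$ and $\fint_{\cQ_8}u=1$. By \eqref{eq-Moser} and \eqref{eq-decay}, $u\le C$ in $\cQ_6$ and
\[
\int_{\cQ_2\cap\{\delta<\rho\}}u^2\le C\rho^{2+\gamma},\qquad\rho\le2.
\]
Cover $\Lambda\cap Q_1$ by the balls $Q_\rho$ centered at a maximal $\rho$-separated subset. There are at most $C\rho^{-d-\epsi}$ of them. By \eqref{eq-mu} and the Cauchy--Schwarz inequality,
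\[
\mu(\Lambda\cap Q_1)\le C\rho^{d/2-1}\rho^{-(d+\epsi)/2}\rho^{1+\gamma/2}=C\rho^{(\gamma-\epsi)/2}.
\]
Since \eqref{eq-nu} implies $\gamma>\epsi$, we conclude that $\mu(\Lambda\cap Q_1)=0$. On $\cD$, the measure $\mu$ has a density $h$ by Lemma \ref{lem-Dir}.

For $\rho=1,1/2,\dots$ let $E_\rho=\cD\cap\Delta_1\cap\{\rho/2\le\delta<\rho\}$. Assumption \ref{ass-dim} gives $\sigma(E_\rho)\le C\rho^{1-\epsi}$. By \eqref{eq-conn}, we can cover $E_\rho$ by surface balls of radius $c\rho$ whose eightfold dilates lie in $\cD$ and have bounded overlap. Lemma \ref{lem-Dir} then gives
\[
\int_{E_\rho}h^2\,d\sigma\le C\rho^{-3}\int_{\cQ_2\cap\{\delta<2\rho\}}u^2\le C\rho^{\gamma-1}.
\]
By H\"older's inequality, $\|h\|_{L_p(E_\rho)}\le C\rho^\nu$, which is summable. On $\cD\cap\Delta_1\cap\{\delta\ge1\}$ we apply Lemma \ref{lem-Dir} with balls of radius $c$.
\end{proof}

We now fix the parameters. For Theorem \ref{thm-1}, take $\gamma$ from Lemma \ref{lem-decay} (a) and $\epsi=\gamma/2$. Then \eqref{eq-nu} holds for some $p=p(d,M)>1$, and we put $\epsi_0=\min\{\epsi,p-1\}$.

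For Theorem \ref{thm-2}, take $p\in(q,2)$, and then $\gamma$ near $1$ and $\epsi$ near $0$ so that \eqref{eq-nu} holds. We choose $\theta$ so small that Lemma \ref{lem-decay} (b) applies and Assumptions \ref{ass-cork} and \ref{ass-dim} $(\epsi)$ hold. The last two requirements are met as follows. In the coordinates of Assumption \ref{ass-flat}, a boundary point with $(t,y_2,y'')=(R^2/2,R/2,0)$ is the center of a forward corkscrew of radius $cR$. Also, $\Lambda\cap Q_R$ lies in $\{|y_1|\le\theta R,\ |y_2-\phi|\le\theta R\}$, so it is covered by $C\theta^{-d}\le\theta^{-d-\epsi}$ balls of radius $\theta R$ centered on $\Lambda$. Iterating this covering gives Assumption \ref{ass-dim} $(\epsi)$.

In both cases, Assumption \ref{ass-cork} and Proposition \ref{prop-RH} are available with an exponent $p>q$. From now on, $C$ may also depend on $R_0$, $A$, $\diam\Omega$, $T$, and $q$.

\section{Existence of \texorpdfstring{$L_q$}{Lq} solutions}\label{sec-Lq}

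\subsection{Weak solutions and the flux operator}
Let $\cG$ be the space of bounded functions on $S$ whose support is a compact subset of $\cN\cap S_+$. For $g\in\cG$ and $\lambda>0$, let $u_\lambda$ be the energy solution of the Robin problem
\[
\p_tu_\lambda-\Delta u_\lambda=0\ \text{ in }\cQ,\qquad\p_nu_\lambda+\lambda1_\cD u_\lambda=g\ \text{ on }S,\qquad u_\lambda=0\ \text{ for }t\le0.
\]
It exists and is unique by Lions' theorem \cite[Chapter 3]{LM}, which requires only that the form be measurable in $t$. On each bounded time interval, the energy estimate bounds $\|u_\lambda\|_{L_2}$, $\|Du_\lambda\|_{L_2}$, and $\lambda\int_\cD u_\lambda^2$ uniformly in $\lambda$.

Let $g\ge0$. Testing with negative parts shows that $u_\lambda$ is nonnegative and decreases in $\lambda$. Testing with $1$ gives
\[
\int_\Omega u_\lambda(t,\cdot)+\lambda\int_{\cD^t}u_\lambda\,d\sigma\le\|g\|_{L_1}.
\]
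As $\lambda\to\infty$, the functions $u_\lambda$ therefore decrease to some $u\ge0$, and their gradients and traces converge weakly in $L_2$. The trace of $u$ vanishes on $\cD$. By the equation, the measures $\lambda1_\cD u_\lambda\,d\sigma$ converge weakly to a measure $\mu\ge0$ on $\overline\cD$.

Thus $u\in\cP(O)$ for every bounded open set $O$ disjoint from $\supp g$. By Proposition \ref{prop-RH}, $\mu$ has a density $\cF g\ge0$, which is locally in $L_p$ and vanishes off $\cD$. We have shown that
\begin{gather}
\int_\cQ(-u\Phi_t+Du\cdot D\Phi)=\int_S(g-\cF g)\Phi\,d\sigma,\qquad\Phi\in C_c^\infty(\bR^{1+d}),\label{eq-weak}\\
\int_\Omega u(t,\cdot)\le\|g\|_{L_1}\quad\text{for a.e. }t.\label{eq-mass}
\end{gather}
Since $u_\lambda$ is linear in $g$, the limits $u$ and $\cF g$ exist for all $g\in\cG$, are linear in $g$, and satisfy \eqref{eq-weak}. They are dominated by the corresponding functions for $|g|$. Their values before any given time depend only on the values of $g$ before that time.

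\subsection{\texorpdfstring{$L_q$}{Lq} estimate for the flux}
Fix $R_1$ larger than the diameter of $(-1,T+2)\times\Omega$. For $Y\in S$ put
\[
\Sigma_R(Y)=\Delta_{2R}(Y)\setminus\Delta_R(Y),\qquad W_R(Y)=\cQ_{3R}(Y)\setminus\cQ_{3R/4}(Y).
\]
Let $R\le R_1$, and let $0\le g\in\cG$ vanish outside $\Delta_{R/2}(Y)$. Cover $\Sigma_R(Y)$ by boundedly many surface balls of radius $\min\{R/32,r_0\}$ centered in it. Proposition \ref{prop-RH} and \eqref{eq-mass} give
\begin{equation}\label{eq-annulus}
R^{(d+1)/p'}\|\cF g\|_{L_p(\Sigma_R(Y))}\le CR^{-2}\int_{W_R(Y)}u\le C\|g\|_{L_1}.
\end{equation}

\begin{proposition}\label{prop-Lq}
If $1<q<p$ and $g\in\cG$, then $\|\cF g\|_{L_q(S^T)}\le C\|g\|_{L_q(S^T)}$.
\end{proposition}

\begin{proof}
We may assume that $g\ge0$ and that $g=0$ for $t>T$. Let $0\le\varphi\in L_{q'}(S)$ vanish off $S^T$. Take a small dyadic number $\rho$ with $4\rho<\dist(\supp g,\cD)$. Write $g$ as a finite sum of functions $g_i\ge0$, where $g_i$ vanishes outside $\Delta_\rho(Y_i)$ and $Y_i\in\supp g$. We apply \eqref{eq-annulus} to $g_i$ on those annuli $\Sigma_R(Y_i)$, $R=2\rho,4\rho,\dots$, which meet $\cD^T$. By H\"older's inequality, $\int_S\varphi\,\cF g\,d\sigma\le C\sum_RJ_R$, where $R\le R_1$ is dyadic and
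\[
J_R=\int_{\{\dist(Y,\cD)<3R\}}g(Y)\Big(R^{-d-1}\int_{\Delta_{3R}(Y)}\varphi^{p'}\,d\sigma\Big)^{1/p'}d\sigma(Y).
\]
Since $p'<q'$, each of the boundedly many terms with $R>cr_0$ is at most $C\|g\|_{L_q}\|\varphi\|_{L_{q'}}$.

Let $R\le cr_0$, and let $\{Z_j\}$ be a maximal $R$-separated subset of $\Lambda$. By \eqref{eq-conn}, the points $Y$ that contribute to $J_R$ lie in $\bigcup_j\Delta_{LR}(Z_j)$. Assumption \ref{ass-cork} provides disjoint sets $E_j\subset\Delta_{R/2}(Z_j)$ with $\sigma(E_j)\ge cR^{d+1}$ on which $cR\le\delta<R$. Let $\cM$ be the Hardy--Littlewood maximal operator on $S$, and put
\[
G=\cM g\cdot(\cM\varphi^{p'})^{1/p'}.
\]
The contribution of $\Delta_{LR}(Z_j)$ to $J_R$ is at most $CR^{d+1}\inf_{E_j}G$. Hence $J_R\le C\int_{\{cR\le\delta<R\}}G\,d\sigma$. The sets $\{cR\le\delta<R\}$ have bounded overlap as $R$ varies, so
\[
\sum_{R\le cr_0}J_R\le C\int_SG\,d\sigma\le C\|g\|_{L_q}\|\varphi\|_{L_{q'}}.
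\]
In the last step we used the maximal theorem, with $q>1$ and $q'>p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} (c) and Theorem \ref{thm-2}]
Let $g\in\cG$ and $f=g-\cF g$. We first check that the function $u$ in \eqref{eq-weak} equals $\cK f$ in $\cQ^T$. Take $f_j\in L_2(S^T)$ with $f_j\to f$ in $L_q$. Then $w=u-\cK f_j$ and $Dw$ are in $L_2(\cQ^T)$. By \eqref{eq-Green} and \eqref{eq-weak}, $w$ is a weak solution of the Neumann problem with data $f-f_j$. After Steklov averaging, we test with the bounded function $w/\sqrt{w^2+\eta^2}$ and let $\eta\to0$. This gives $\|w(t,\cdot)\|_{L_1(\Omega)}\le\|f-f_j\|_{L_1(S^T)}$. Since $\cK f_j\to\cK f$ in $\cX_q$, we obtain $u=\cK f$.

The non-tangential limit of $u$ and its Sobolev trace agree a.e., because both are limits along vertical lines. Hence
\begin{equation}\label{eq-formula}
u=\cK(g-\cF g)
\end{equation}
solves \eqref{eq-main} with $g_\cN=g$ and $g_\cD=0$. By Theorem \ref{thm-Brown} (a) and Proposition \ref{prop-Lq}, $\|u\|_{\cX_q}\le C\|g\|_{L_q(\cN^T)}$. Since $\cG$ is dense in $L_q(\cN^T)$, both $\cF$ and \eqref{eq-formula} extend by continuity to all $g\in L_q(\cN^T)$. Uniqueness is proved in Section \ref{sec-uniq}.
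\end{proof}

\section{Existence of \texorpdfstring{$L_1$}{L1} solutions}\label{sec-L1}

In this section we assume the forward corkscrew condition and fix $q\in(1,1+\epsi_0)$. By \eqref{eq-formula}, it is enough to bound $g-\cF g$ in $H^1(S^T)$ when $g$ is an atom. This requires a small gain in \eqref{eq-annulus}.

\begin{lemma}\label{lem-tail}
There is $\beta=\beta(d,M)>0$ with the following property. Suppose that $0\le g\in\cG$ vanishes outside $\Delta_\rho(Y)$, and that $\min\{\dist(Y,\cD),r_0\}\le2\rho$. Then
\[
\int_{W_R(Y)}u\le CR^2(\rho/R)^\beta\|g\|_{L_1},\qquad2\rho\le R\le R_1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-mass}, we may assume that $\rho\le c\min\{R,r_0\}$ and $g\ne0$. Then \eqref{eq-conn} gives $Z=(t_0,z)\in\Lambda$ with $\Delta_\rho(Y)\subset\Delta_{L\rho}(Z)$. Let $v_\lambda$ solve
\[
-\p_tv_\lambda-\Delta v_\lambda=1_{W_R(Y)},\qquad\p_nv_\lambda+\lambda1_\cD v_\lambda=0,\qquad v_\lambda=0\ \text{ for large }t.
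\]
Then $\int_{W_R(Y)}u_\lambda=\int_Sgv_\lambda\,d\sigma$, and $0\le v_\lambda\le18R^2$ by comparison with a function of $t$. As in Section \ref{sec-Lq}, $v_\lambda$ decreases to a function $v$ which, after time reversal, is in $\cP(Q_{R/2}(Z))$. Moreover, $\int_{W_R(Y)}u=\int_Sgv\,d\sigma$. So it suffices to prove, and then iterate, the inequality
\[
\sup_{\cQ_{s/2M}(Z)}v\le(1-c)\sup_{\cQ_{Ls}(Z)}v,\qquad s\le c\min\{R,r_0\}.
\]

Normalize the supremum on the right to be $1$. Choose a forward corkscrew $\Delta_{s/M}(X)\subset\cD\cap\Delta_s(Z)$. By \eqref{eq-strip}, applied to a sufficiently thin strip, $v\le1/2$ on a subset of $\cQ_{s/4M}(X)$ of measure at least $cs^{d+2}$. This subset lies in $\{t>t_0+\frac12(s/M)^2\}$, whereas $\cQ_{s/2M}(Z)$ lies in $\{t<t_0+\frac14(s/M)^2\}$.

After flattening and even reflection, $1-v$ is a nonnegative supersolution of a backward uniformly parabolic equation. The weak Harnack inequality \cite[Chapter VI]{Li} bounds its infimum on the earlier cylinder from below by a constant times its average on the later one. Hence $1-v\ge c$ in $\cQ_{s/2M}(Z)$.
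\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} (a)]
Since $\cX_1$ is complete, it suffices to show that $\|\cK(g-\cF g)\|_{\cX_1}\le C$ when $g=a1_\cN$ and $a$ is an atom on a ball $\Delta_r(Y)$ meeting $S^T$. If $r>r_0$, then $|g|\le C$ and part (c) applies. So let $r\le r_0$, and put
\[
\rho=\max\big\{r,\tfrac12\min\{\dist(Y,\cD),r_0\}\big\}.
\]

\emph{Case 1: $\rho>r$.} Then $\Delta_{2\rho}(Y)\subset\cN$, so $g=a\in\cG$ has mean zero and $\|g\|_{H^1(S^T)}\le1$. We set $b=-\cF g$, which vanishes on $\Delta_{2\rho}(Y)$.

\emph{Case 2: $\rho=r$.} Here we use no cancellation. By the continuity of \eqref{eq-formula} in $L_q$, we may replace $g$ by $g1_{\{\delta>1/j\}}$ and so assume that $g\in\cG$. We set $b=g-\cF g$.

By Theorem \ref{thm-Brown} (a), in both cases it remains to prove that $\|b\|_{H^1(S^T)}\le C$. Let $\chi(t)$ be a smooth cut-off equal to $1$ for $t\le T+1$ and to $0$ for $t\ge T+2$. Put
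\[
B_0=\emptyset,\qquad B_k=\Delta_{2^k\rho}(Y)\cap S_+\quad(k\ge1).
\]
Then
\begin{equation}\label{eq-mol}
\|\chi b\|_{L_q(B_k\setminus B_{k-1})}\le C2^{-k\beta}\sigma(B_k)^{-1/q'},\qquad k\ge1.
\end{equation}
For $k=1$ this is trivial in Case 1, and in Case 2 it follows from Proposition \ref{prop-Lq} with $T+2$ in place of $T$. For $k\ge2$ it follows from \eqref{eq-annulus} and Lemma \ref{lem-tail}, applied to $|g|$. Next, \eqref{eq-weak} and Lemma \ref{lem-tail} with $R\approx1$ give
\[
\Big|\int_S\chi b\,d\sigma\Big|=\Big|\int_S\chi(g-\cF g)\,d\sigma\Big|=\Big|\int_\cQ u\chi'\Big|\le C\rho^\beta.
\]
We subtract from $\chi b$ a constant of size $O(\rho^\beta)$ on $S\cap\{T+1<t<T+2\}$. This produces a function $\tilde b$ which has mean zero, still satisfies \eqref{eq-mol}, and equals $b$ on $S^T$.

Thus $\tilde b$ is a molecule, and it is decomposed in the usual way. Let $n_k=\int_{B_k}\tilde b\,d\sigma$, $m_k=n_k1_{B_k}/\sigma(B_k)$, and $m_0=0$. Since $\tilde b$ has mean zero, \eqref{eq-mol} gives $|n_k|\le C2^{-k\beta}$. We have
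\[
\tilde b=\sum_{k\ge1}\big(\tilde b1_{B_k\setminus B_{k-1}}-m_k+m_{k-1}\big).
\]
The $k$th term has mean zero, vanishes outside $B_k$, and has $L_q$ norm at most $C2^{-k\beta}\sigma(B_k)^{-1/q'}$. On the space of homogeneous type $S_+$, such $L_q$ atoms define the same Hardy space as bounded atoms \cite[Theorem A]{CW}. Hence $\|b\|_{H^1(S^T)}\le C\sum_k2^{-k\beta}\le C$.
\end{proof}

\section{Uniqueness}\label{sec-uniq}

\begin{proof}[Proof of Theorem \ref{thm-1} (b)]
The only property of $\Lambda$ that we use is $\sigma(\Lambda)=0$, which follows from Assumption \ref{ass-dim}. Let $u\in\cX_q\subset\cX_1$ have zero data, and let $G(s)=\sqrt{1+s^2}-1$. Then $|G'|\le1$, $(\p_t-\Delta)G(u)\le0$, and
\[
G'(u)\,\p_nu=0\quad\text{a.e. on }S^T,
\]
since the first factor vanishes on $\cD^T$ and the second on $\cN^T$.

Take a smooth partition of unity $\{\chi_k\}_{k=0}^l$ on $\overline\Omega$, with $\chi_0\in C_c^\infty(\Omega)$ and the other $\chi_k$ supported in coordinate balls. Let $\Omega_0^s=\Omega$, and let $\Omega_k^s=\{x_1>\psi_k(x')+s\}$ in the $k$th coordinate system. For $s>0$ and $t<T$, integration by parts gives
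\[
\int_{\Omega_k^s}\chi_kG(u(t,\cdot))\le\int_0^t\!\int_{\p\Omega_k^s}\chi_kG'(u)\,\p_nu-\int_0^t\!\int_{\Omega_k^s}G'(u)\,Du\cdot D\chi_k.
\]
Let $s\downarrow0$. The boundary integrand is dominated by $\vN(Du)\in L_1$ and tends to zero a.e. The last integral converges because $Du\in L_1(\cQ^T)$. Summing in $k$ and using $\sum_kD\chi_k=0$, we get $\int_\Omega G(u(t,\cdot))\le0$. Hence $u=0$.
\end{proof}

\appendix
\section{Necessity of the forward corkscrew condition}

This appendix is not used in the proofs above.

\begin{proposition}\label{prop-nec}
Let Assumptions \ref{ass-cork} and \ref{ass-dim} $(\epsi)$ hold with $\epsi<1$. Suppose that, for every atom $g_\cN$ and $g_\cD=0$, problem \eqref{eq-main} has a solution with $\|u\|_{\cX_1}\le C_0$. Then the forward corkscrew condition holds at all $Z=(t_0,z)\in\Lambda$ and $R\le r_0$ with $0\le t_0\le T-R^2$, with a constant depending only on $d$, $M$, and $C_0$.
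\end{proposition}

\begin{proof}
Suppose that, for some $r<R/2$,
\begin{equation}\label{eq-gap}
\Delta_{R/2}(Z)\cap\{t>t_0+r^2/2\}\subset\cN.
\end{equation}
Let $a$ equal $1/\sigma(\Delta_r(Z))$ on $\Delta_r(Z)\cap\{t>t_0+r^2/2\}$ and zero elsewhere. It is an atom because $Z\notin\cN$, and $\int a\,d\sigma=1/4$. By uniqueness, the corresponding solution $u$ vanishes for $t<t_0+r^2/2$. Hence $\p_nu=a$ on all of $\Delta_{R/2}(Z)$. For $r\le\rho\le R/L$, formula \eqref{eq-Green} with a cut-off function gives
\[
\frac14\le C\int_{\cQ_{2\rho}(Z)}\big(\rho^{-2}|u|+\rho^{-1}|Du|\big)\le\frac C\rho\int_{\cQ_{L\rho}(Z)}|Du|.
\]
The second inequality is proved like \eqref{eq-Poinc}, in $L_1$ and without the weight, using $u=0$ for $t<t_0$ in place of the corkscrew. Summing over dyadic $\rho$, we obtain
\[
\log(R/r)\le C+C\int_{\cQ_R(Z)}\frac{|Du(Y)|}{|Y-Z|}\,dY\le C+C\|\vN(Du)\|_{L_1(S^T)}.
\]
The last step is Carleson's inequality \cite[Chapter II]{St}, which applies because $\int_{\cQ_s(X)}|Y-Z|^{-1}\,dY\le Cs^{d+1}$ for all $X$ and $s$.

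Therefore \eqref{eq-gap} fails for $r=\eta R$, with some $\eta=\eta(d,M,C_0)>0$. That is, there is $X\in\overline\cD\cap\Delta_{R/2}(Z)$ with time coordinate larger than $t_0+r^2/2$. The set $\Delta_{r/2}(X)$ lies in $\Delta_R(Z)\cap\{t>t_0\}$. It contains a surface ball of radius $cr$ inside $\cD$, by \eqref{eq-conn} if $\delta(X)\ge r/4$ and by Assumption \ref{ass-cork} otherwise.
\end{proof}

\begin{example}\label{ex}
Let $\Omega=(-1,1)^d$, $T=2$, and
\[
\cD=\{(t,x)\in S:x_2>\omega(t)\},\qquad\omega(t)=\max\big\{-\tfrac12,\min\{(t-1)^{1/3},\tfrac12\}\big\}.
\]
The time slices of $\cD$ decrease and are continuous in the Hausdorff distance. Assumption \ref{ass-cork} holds with corkscrews in the past. Within an $r^2\times r$ rectangle, the monotone curve $x_2=\omega(t)$ meets $O((r/\rho)^2)$ cells of a $\rho^2\times\rho$ grid. So Assumption \ref{ass-dim} holds with $\epsi=0$. This gives the upper bounds in the integral conditions of \cite[Assumption 2.3]{DL} for every $\epsi_0$, and the corkscrews give the lower bounds. Thus all the hypotheses of \cite[Theorem 2.7]{DL} are satisfied.

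However, at a point $Z=(1,z)\in\Lambda$ we have $\cD\cap\Delta_R(Z)\subset\{t<1+R^3\}$ for small $R$. Hence the forward corkscrew condition fails as $R\to0$. By Proposition \ref{prop-nec}, the estimate \eqref{eq-L1} is false for this $\cD$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B89} R. M. Brown, \emph{The method of layer potentials for the heat equation in Lipschitz cylinders}, Amer. J. Math. \textbf{111} (1989), 339--379.

\bibitem{B90} R. M. Brown, \emph{The initial-Neumann problem for the heat equation in Lipschitz cylinders}, Trans. Amer. Math. Soc. \textbf{320} (1990), 1--52.

\bibitem{BC} R. M. Brown and L. D. Croyle, \emph{Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains}, Complex Var. Elliptic Equ. \textbf{66} (2021), 181--193.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. \textbf{57} (2004), 1283--1310.

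\bibitem{CDL} J. Choi, H. Dong, and Z. Li, \emph{Optimal regularity of mixed Dirichlet-conormal boundary value problems for parabolic operators}, arXiv:2101.01654.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{DL20} H. Dong and Z. Li, \emph{The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions}, arXiv:2003.10980.

\bibitem{DL} H. Dong and Z. Li, \emph{The Dirichlet-conormal problem for the heat equation with inhomogeneous boundary conditions}, arXiv:2111.12076. Statements and numbering refer to the version of November 2021.

\bibitem{DU} H. Dong and M. Ulmer, \emph{Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients}, arXiv:2603.10973.

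\bibitem{FS} E. Fabes and S. Salsa, \emph{Estimates of caloric measure and the initial-Dirichlet problem for the heat equation in Lipschitz cylinders}, Trans. Amer. Math. Soc. \textbf{279} (1983), 635--650.

\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{Le} A. K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. (2013), 3159--3170.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{OB} K. A. Ott and R. M. Brown, \emph{The mixed problem for the Laplacian in Lipschitz domains}, Potential Anal. \textbf{38} (2013), 1333--1364.

\bibitem{Sa} G. Savar\'e, \emph{Regularity and perturbation results for mixed second order elliptic problems}, Comm. Partial Differential Equations \textbf{22} (1997), 869--899.

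\bibitem{Sh} Z. Shen, \emph{The $L^p$ boundary value problems on Lipschitz domains}, Adv. Math. \textbf{216} (2007), 212--254.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{TOB} J. L. Taylor, K. A. Ott, and R. M. Brown, \emph{The mixed problem in Lipschitz domains with general decompositions of the boundary}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2895--2930.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
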